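# A short proof of the unipotent decomposition for $p$-adic classical groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heiermann proved that the representations of a $p$-adic classical group and its pure inner forms fall into subcategories, each equivalent to a tensor product of categories of unipotent representations of classical groups. We give a short proof which starts from the Arthur–Moeglin description of cuspidal representations and includes the computation of the Hecke algebras. Symplectic, orthogonal and unitary groups are treated by one argument.

Throughout, $F$ is a finite extension of $\mathbb Q_p$ and $G$ is a quasi-split classical group over $F$ of one of four kinds: $\mathrm{Sp}(V)$, $\mathrm{SO}(V)$ with $\dim V$ odd, the full group $\mathrm O(V)$ with $\dim V$ even, or $\mathrm U(V)$. The field of scalars of $V$ is denoted by $E$, so that $E=F$ except in the unitary case. Representations are smooth and complex, and parabolic induction is normalized.

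Building on Arthur's work [A], Moeglin found the parameters of the cuspidal representations of these groups and their reducibility points. Heiermann [H, 3.5 and C.9] deduced a result conjectured by Lusztig: the Bernstein components attached to one inertial class of Langlands parameters form a tensor product of unipotent categories. The substance of his proof is the description of the components by affine Hecke algebras, which he quotes from [H1, H2]. There it is obtained from the rational intertwining operators and their poles, Silberger's formula for the $\mu$-function, and a case-by-case study of root systems and $R$-groups. Two annexes of [H] adapt this to full orthogonal and to unitary groups. The later works [S], [AMS] and [HW] reach more groups or more canonical statements along the same route.

Our aim is to prove the theorem, Hecke algebras included, without that machinery. Three observations replace it.

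* A map between induced representations has a leading term along the Bruhat stratification. Leading terms multiply, and maps with invertible leading terms form a basis. So the rank one operators generate the algebra, which is the crucial step in [H2].
* In rank one, a computation with two-dimensional modules recovers the algebra from the reducibility points.
* In the full isometry group every sign change is available, so the relevant Weyl group is a product of symmetric and hyperoctahedral groups. No $R$-group appears. The algebras are compared inside a crossed product, so no presentation of them is needed.

Several ideas are borrowed. The progenerator and the use of the Bruhat filtration are Bernstein's [Be]; intertwining operators are constructed from this filtration in [W] and [Da]. The basis argument is modelled on the case of finite groups [HL]; compare [C] on the spectral side. The realization of Hecke algebras in a crossed product comes from [L1] and [GKV]. The count by $\lfloor x^2\rfloor$ is taken from [LS], and the final matching of components is Heiermann's.

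Section **1** recalls the classification of cuspidal representations and defines the categories. Section **2** computes the Hecke algebras. Section **3** deduces the main result, theorem **3.2**. An annex explains why some standard facts hold for disconnected orthogonal groups.

Theorem **1.2** is our only input from endoscopy. It is also the starting point of [H], and the categories are defined in terms of it. For the non-quasi-split forms, which were conditional in [H], we take it from [MR].

---

**1.** We first fix notation for parameters.

**1.1** Let $q$ be the cardinality of the residue field of $E$ and let $\nu=|\det|_E$. We identify the irreducible $k$-dimensional representations $\rho$ of the Weil group $W_E$ with the irreducible cuspidal representations of $\mathrm{GL}_k(E)$. Let $\rho^*$ be the contragredient of $\rho$, composed with Galois conjugation if $E\ne F$. We call $\rho$ *self-dual* if $\rho\simeq\rho^*$; it then has a sign [GGP, §3].

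The parameters of $G$ are viewed as self-dual representations of $W_E\times \mathrm{SL}_2(\mathbb C)$ of a certain dimension $N$. Their sign is $+$, $-$, $+$ or $(-1)^{N-1}$ for the four kinds of groups [GGP, §8]. A self-dual $\rho$ with this sign is said to be *of type $G$*.

Let $t_\rho$ be the number of unramified characters whose twist fixes $\rho$. Put $Q_\rho=q^{t_\rho}$, and $\rho(z)=\rho\nu^x$ for $z=Q_\rho^{-x}$. Then $z\mapsto\rho(z)$ is a bijection from $\mathbb C^\times$ onto the inertial class of $\rho$.

Let $\mathcal B$ contain one unitary representative of each inertial class, up to duality. If the class is stable under $*$, we take $\rho$ self-dual, and of type $G$ if possible. In that case $\rho(z)^*=\rho(1/z)$, so the self-dual members of the class are $\rho_+=\rho$ and $\rho_-=\rho(-1)$.

For a parameter $\varphi$, let $m_\rho(\varphi)$ be the number of constituents of $\varphi|_{W_E}$ in the class of $\rho$. The *inertial class* of $\varphi$ is given by these numbers, or equivalently by the restriction of $\varphi$ to inertia.

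**1.2** A *label* is a family $\xi=(\xi_\rho)$ indexed by the self-dual irreducible $\rho$. We require that $\xi_\rho\in\mathbb Z$ if $\rho$ is of type $G$, that $\xi_\rho\in\{\frac12,\frac32,\dots\}$ otherwise, and that $|\xi_\rho|<1$ for almost all $\rho$. Writing $sp(a)$ for the irreducible $a$-dimensional representation of $\mathrm{SL}_2(\mathbb C)$, put
$$\phi_\xi=\bigoplus_\rho\ \bigoplus_{a=2|\xi_\rho|-1,\ 2|\xi_\rho|-3,\ \dots\ >0}\rho\otimes sp(a).$$
The multiplicity of $\rho$ in $\phi_\xi|_{W_E}$ is $\lfloor\xi_\rho^2\rfloor$.

The centralizer of $\phi_\xi$ in the full isometry group of its form has one generator of order two for each summand. Let $\epsilon_\xi$ be the character which, for each $\rho$, alternates as $a$ varies and takes the value $-1$ at $a=2$, or the sign of $\xi_\rho$ at $a=1$. Put $e(\xi)=\epsilon_\xi(-1)$. Then $e(\xi)=\prod_\rho e(\xi_\rho)$, where each factor depends only on the number $\xi_\rho$.

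**Theorem** (Arthur, Moeglin). *Consider the labels with $\dim\phi_\xi\equiv N \pmod 2$.*

*(i) They parametrize the irreducible cuspidal representations of the groups of the same kind as $G$ and of their pure inner forms. The representation $\tau_\xi$ has parameter $(\phi_\xi,\epsilon_\xi)$. It belongs to the quasi-split group determined by $\phi_\xi$ if $e(\xi)=1$, and to the other pure inner form if $e(\xi)=-1$.*

*(ii) For $\rho$ unitary and $x$ real, the induced representation $\rho\nu^x\rtimes\tau_\xi$ is reducible if and only if $\rho$ is self-dual and $x=\pm\xi_\rho$.*

See [M1, 1.5.1], [M2], [M3] and [MR]. There is an exposition for quasi-split groups in [X, §3] and a summary for all the groups in [AMS]. We also use that $\rho\times\rho'$ is reducible if and only if $\rho'\simeq\rho\nu^{\pm1}$ [BZ, Z].

For symplectic groups the statement involves a convention, since the classification only concerns labels with $\det\phi_\xi=1$ and $e(\xi)=1$. We keep one copy of the group for each quadratic character $\chi$ and each sign $e$. On this copy all parameters, including those of Levi subgroups, are twisted by $\chi$. Characters are extended from the centralizer in the special orthogonal group by $-1\mapsto e$. This does not affect the alternating condition, and the theorem then holds as stated.

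**1.3** *Definition.* Fix a parameter $\varphi_0$ of $G$. Consider the pairs formed by a label $\xi$ and integers $n_\rho\ge0$, $\rho\in\mathcal B$, such that
$$m_\rho(\varphi_0)=\begin{cases}n_\rho&\text{if $\rho$ is not self-dual,}\\ 2n_\rho+\lfloor\xi_{\rho_+}^2\rfloor+\lfloor\xi_{\rho_-}^2\rfloor&\text{if $\rho$ is self-dual.}\end{cases}\tag{1}$$
These equations imply the parity condition of **1.2**. Each solution gives a cuspidal representation $\bigotimes_\rho\rho^{\otimes n_\rho}\otimes\tau_\xi$ of a Levi subgroup. Up to conjugation and unramified twist, we obtain exactly once each cuspidal representation of a Levi subgroup whose parameter lies in the inertial class of $\varphi_0$.

Let $\mathcal R^{\varphi_0}(G)$ be the direct sum of the corresponding Bernstein components, and $\mathcal R^{\varphi_0,\pm}(G)$ the part where $e(\xi)=\pm1$. An index $f$ denotes the subcategory of finitely generated representations. These are the categories of [H, 1.7]; the pairs $(S,\epsilon)$ used there are our labels.

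If $E=F$, the character $\det\phi_\xi/\det\varphi_0$ is unramified. So the groups which occur are:

* $G$ and its other pure inner form, for $\mathrm{SO}$ and $\mathrm U$;
* these two and the two forms whose discriminant differs by the unramified class, for $\mathrm O$;
* four copies of $G$, for $\mathrm{Sp}$.

Every component of $G$ and of its pure inner form occurs for some $\varphi_0$.

As in [H], the *unipotent* category $\mathcal R^1(G)$ is the one attached to parameters trivial on inertia. For $\mathrm{GL}_m$, we let $\mathcal R^1=\mathcal R^{1,+}$ be the component of the unramified principal series.

---

**2.** In this section $G$ is the full isometry group of $V$, and it need not be quasi-split. The annex explains the passage to $\mathrm{SO}(V)$ in odd dimension. We also allow $G=\mathrm{GL}(V)$. One then omits $V_0$, $\tau$, the $V_{-i}$ and the sign changes, keeps only the roots $e_i-e_j$, and treats every $\rho$ as not self-dual.

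**2.1** Fix an orthogonal decomposition $V=V_0\oplus\bigoplus_{i=1}^n(V_i\oplus V_{-i})$ with $V_{\pm i}$ totally isotropic. Let $M=\prod_i\mathrm{GL}(V_i)\times G(V_0)$, where $G(V_0)$ is the isometry group of $V_0$, and let
$$\sigma=\rho_1\otimes\dots\otimes\rho_n\otimes\tau,\qquad \rho_i\in\mathcal B,\quad\tau=\tau_\xi .$$
We arrange that equal $\rho_i$ are consecutive. A maximal interval on which $\rho_i$ is constant is called a *run*.

The parabolic subgroups $P=MU$ are the stabilizers of isotropic flags built from the $V_{\pm i}$. We index them by the chambers of the root system $\{\pm e_i\pm e_j,\pm e_i\}$. The group $N_G(M)/M$ consists of the signed permutations which preserve dimensions, and these have representatives acting trivially on $V_0$.

Let $\Sigma_\rho$ be compactly induced from an irreducible constituent of the restriction of $\rho$ to $\{g:\nu(g)=1\}$. Up to isomorphism it depends only on the inertial class of $\rho$, and it is finitely generated and projective. As the quotient by this subgroup is cyclic, $\mathrm{End}(\Sigma_\rho)=\mathbb C[X^{\pm1}]$, and we can choose $X$ so that $\Sigma_\rho/(X-z)\Sigma_\rho\simeq\rho(z)$ ([Be], [R, Ch. VI]). Put
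$$\Sigma=\Sigma_{\rho_1}\otimes\dots\otimes\Sigma_{\rho_n}\otimes\tau,\qquad B=\mathrm{End}_M(\Sigma)=\mathbb C[X_1^{\pm1},\dots,X_n^{\pm1}],\qquad \Pi_P=i_P^G\Sigma .$$
For $z\in(\mathbb C^\times)^n$, with maximal ideal $\mathfrak m_z$, put $\sigma(z)=\Sigma/\mathfrak m_z\Sigma$. Then $\Pi_P/\mathfrak m_z\Pi_P=i_P^G\sigma(z)$.

A sign change carries $\rho(z)$ to $\rho(z)^*$. So the stabilizer $W$ of the class of $\Sigma$ in $N_G(M)/M$ is a product over the runs. A run contributes its signed permutations if $\rho$ is self-dual, and its permutations otherwise. The group $W$ acts on $B$ by permuting and inverting the $X_i$. Its set $S$ of Coxeter generators consists of:

* the transpositions $(i,i+1)$ inside a run, with roots $\alpha_s=e_i-e_{i+1}$;
* the sign change at the last index $i$ of each self-dual run, with root $\alpha_s=e_i$.

A *lift* of $w\in W$ is a pair $(g,\gamma)$, where $g\in N_G(M)$ represents $w$ and $\gamma$ is a linear automorphism of $\Sigma$ with $\gamma\Sigma(m)=\Sigma(gmg^{-1})\gamma$. Then $\gamma b=w(b)\gamma$ for $b\in B$.

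Fix lifts $(g_s,\gamma_s)$ of the $s\in S$ as follows, identifying the spaces $V_i\oplus V_{-i}$ along each run. For a transposition, exchange the two summands of $V$ and the two tensor factors of $\Sigma$. For the sign change at $i$, take a lift which acts only on $V_i\oplus V_{-i}$ and on the $i$-th tensor factor. As in any wreath product, *these lifts satisfy the braid relations of $(W,S)$.*

We use three standard facts.

**(a)** *The geometric lemma* [BZ, 5.2]. Let $P=MU$ and $P'=MU'$, and let $C$ be a $(P,P')$-double coset. Consider the sections of $\Pi_P$ over $C$ with compact support modulo $P$. Their Jacquet module for $P'$ is zero unless $C=Pg^{-1}P'$ with $g\in N_G(M)$. In that case it is identified with the twist of $\Sigma$ by $g$ through the integral
$$\int_g f:=\int_{(U'\cap gUg^{-1})\backslash U'}f(g^{-1}u)\,du .$$

**(b)** *Second adjointness* ([Be], [R, Ch. VI]). One has $\mathrm{Hom}_G(\Pi_P,\pi)=\mathrm{Hom}_M(\Sigma,r_{\overline P}\,\pi)$. The representation $\Pi_P$ is projective and finitely generated.

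**(c)** *Casselman's criterion* [W, III.1–2]. Let $\pi$ have finite length and a unitary central character. It is square-integrable modulo the centre (resp. tempered) if and only if the real exponents of each Jacquet module lie in the open (resp. closed) cone spanned by the roots of the unipotent radical. In the first case $\pi$ is unitary, hence semisimple.

**2.2** Let $(g,\gamma)$ lift $w$, let $C=Pg^{-1}P'$, and put $d(w)=\dim P\backslash C$. The boundary $\partial C=\overline C\smallsetminus C$ is a union of double cosets of smaller dimension. We say that $h\in\mathrm{Hom}_G(\Pi_P,\Pi_{P'})$ has *leading term* $(g,\gamma)$ if
$$(hf)(1)=\gamma\int_g f\qquad\text{for all $f$ vanishing on }\partial C.\tag{2}$$
We do not normalize the measure, so $\gamma$ matters only up to a positive scalar. Leading terms are preserved by induction from a Levi subgroup containing $M$.

**Lemma.** *(i) Every lift is the leading term of some $h$. If, for each $w\in W$, the map $h_w$ has a lift of $w$ as leading term, then the $h_w$ form a basis of the left $B$-module $\mathrm{Hom}_G(\Pi_P,\Pi_{P'})$. A map satisfying (2) with $0$ in place of $\gamma$ is a combination of the $h_v$ with $d(v)<d(w)$. This applies in particular to $h_wb-w(b)h_w$ for $b\in B$.*

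*(ii) Let $h:\Pi_P\to\Pi_{P'}$ and $h':\Pi_{P'}\to\Pi_{P''}$ have leading terms $(g,\gamma)$ and $(g',\gamma')$, lifting $w$ and $w'$. Suppose that no root changes sign twice: no $\alpha$ is positive for $P$, with $w\alpha$ negative for $P'$ and $w'w\alpha$ positive for $P''$. Then $h'h$ has leading term $(g'g,\gamma'\gamma)$.*

*Proof.* (i) Frobenius reciprocity identifies the module with $\mathrm{Hom}_M(r_{P'}\Pi_P,\Sigma)$. Filter $\Pi_P$ by vanishing on closed unions of double cosets. By (a), the graded pieces of $r_{P'}\Pi_P$ are zero or twists of $\Sigma$. They are therefore projective, so a map defined on one step of the filtration extends to the whole. The coset of $w\in W$ contributes the free rank one module $B\cdot\gamma\int_g$, and the other cosets contribute nothing. All the assertions follow.

(ii) Let $C$, $C'$, $C''$ be the double cosets of $w$, $w'$, $w'w$. The hypothesis says that the root spaces integrated over in $\int_{g'g}$ are the disjoint union of those for $g'$ and the $g'$-conjugates of those for $g$. Hence $CC'=C''$, the dimensions add, and $\int_{g'g}$ is the iterated integral.

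The sets $\partial C\cdot\overline{C'}$ and $\overline C\cdot\partial C'$ are unions of double cosets contained in $\overline{C''}$. Their dimension is smaller than that of $C''$, so they lie in $\partial C''$.

Now let $f$ vanish on $\partial C''$. For $x\in\overline{C'}$, the translate $f(\,\cdot\,x)$ vanishes on $\partial C$, so $(hf)(x)=\gamma\int_gf(\,\cdot\,x)$. This is zero for $x\in\partial C'$. We may thus apply (2) to $h'$ and $hf$, and we get $(h'hf)(1)=\gamma'\gamma\int_{g'g}f$. ∎

**2.3 Lemma.** *(i) Let $P$ and $P'$ be adjacent along the wall of $\alpha$, with $s_\alpha\notin W$. There is a $B$-linear isomorphism $\Pi_P\to\Pi_{P'}$ with leading term $(1,\mathrm{id})$. Its inverse has leading term $(1,u)$ for some $u\in B^\times$.*

*(ii) Up to isomorphism, $\Pi_P$ does not depend on $P$. The category of representations of $G$ is the product of the subcategories generated by the $\Pi_P$, over the conjugacy classes of pairs $(M,\Sigma)$.*

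*Proof.* (i) By induction in stages we may replace $G$ by the Levi subgroup attached to $\alpha$, so that $W=1$. By **2.2**, $\mathrm{End}(\Pi_P)=\mathrm{End}(\Pi_{P'})=B$, and there are $B$-linear maps $\Phi$, $\Phi'$ in the two directions with leading term $(1,\mathrm{id})$. By (2) they are non-zero modulo every $\mathfrak m_z$. The representations induced from $\sigma(z)$ are irreducible by **1.2**, so these reductions are isomorphisms. Thus $\Phi'\Phi$ and $\Phi\Phi'$ are nowhere vanishing elements of $B$, that is, units.

(ii) If $s_\alpha\in W$ has lift $(g,\gamma)$, then $f\mapsto\gamma f(g^{-1}\,\cdot\,)$ is an isomorphism across the wall of $\alpha$. With (i) this gives the first claim. As $(M,\Sigma)$ varies, the $\Pi_P$ are finitely generated projective objects, and every irreducible representation is a quotient of one of them. By the geometric lemma there are no non-zero maps between those attached to non-conjugate pairs. ∎

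These subcategories are the Bernstein components. From now on $P$ is the stabilizer of $V_1\subset V_1\oplus V_2\subset\cdots$, and we put $\Pi=\Pi_P$ and $A=\mathrm{End}_G(\Pi)$. The functor $\mathrm{Hom}_G(\Pi,-)$ identifies the component of $\Sigma$ with the category of right $A$-modules. Finitely generated objects correspond to each other.

**2.4** Let $K$ be the fraction field of $B$ and let $A_K=K\otimes_BA\supset A$. By **2.2** (i), right multiplication by $B$ is triangular in the basis $(h_w)$. Its diagonal characters $b\mapsto w(b)$ are distinct. Hence $A_K$ is the direct sum of the $K$-lines
$$A_K^w=\{x\in A_K: xb=w(b)x\text{ for all }b\in B\},$$
and $h_w$ lies in the sum of $A_K^w$ and the $A_K^v$ with $d(v)<d(w)$.

It follows that $B^W$ is central in $A$. So $A$ is finite over a noetherian central subring, and $A_K$ is the algebra obtained from $A$ by inverting the non-zero elements of $B^W$.

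For $s\in S$, let $\rho$ be the representation of its run, $Q=Q_\rho$ and $Z=X^{\alpha_s}$. Put
$$r_s=\frac{1-QZ}{1-Z}\ \text{ for a transposition},\qquad r_s=\frac{(1-q_+Z)(1+q_-Z)}{1-Z^2}\ \text{ for a sign change},$$
where $q_\pm=Q^{|\xi_{\rho_\pm}|}$.

**2.5 Proposition.** *Suppose that either* (A) *$G=\mathrm{GL}_{2k}(E)$ and $\sigma=\rho\otimes\rho$, or* (B) *$n=1$ and $\rho=\rho_1$ is self-dual. Thus $W=\{1,s\}$. There exist $R\in A_K^s$ with $R^2=1$, and an element of $A$ congruent to $r_s(R-1)$ modulo $B$ whose leading term lies in $(g_s,B^\times\gamma_s)$.*

*Proof.* Write $\bar b=s(b)$ and $r=r_s=p/\delta$, with $\delta=1-Z$ in case (A) and $\delta=1-Z^2$ in case (B). The ideal generated by the $b-\bar b$ is $\delta B$, and the zeros of $\delta$ are the fixed points of $s$. By **1.2**, $i_P^G\sigma(z)$ is reducible exactly when $p\bar p$ vanishes at $z$. This representation corresponds to the two-dimensional module $I_z=A/\mathfrak m_zA$.

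Let $T\in A$ have leading term $(g_s,\gamma_s)$, so that $A=B\oplus BT$. Choose $y\in K$ such that $J=T-y$ lies in $A_K^s$. Then $j=J^2$ lies in $K$, and $\bar j=j$. We have
$$Tb-\bar bT=y(b-\bar b),\qquad T^2=(y+\bar y)T+j-y\bar y .$$
Therefore
$$\delta y\in B,\qquad j-y\bar y\in B.\tag{3}$$
We show that $j$ and $r\bar r$ have the same divisor.

*Points with $\delta(z)\ne0$.* Here $y$ and $j$ are regular, and $A[\delta^{-1}]$ has basis $1,J$ over $B[\delta^{-1}]$. In $I_z$, the vectors $1$ and $J$ are eigenvectors of $B$ with distinct weights. So $I_z$ is reducible if and only if $j(z)=0$. Hence $j$ and $r\bar r$ have the same zeros in this region.

The zeros of $r\bar r$ are simple and satisfy $|Z|\ne1$. Suppose that $j$ has a multiple zero along one of these components. Take a point $z$ on it, with $z_1z_2=1$ in case (A). Let $Y=B/\mathfrak m_z^2$ in case (B), and $Y=B/(\mathfrak m_z^2,X_1X_2-1)$ in case (A). Since $j$ annihilates $Y$, we can make $Y$ an $A$-module by letting $J$ act as $0$. This module has length two and is not semisimple.

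The corresponding representation $\pi$ has a unitary central character. Indeed, in case (A) the centre acts on $\Pi$ through the central character of $\rho\times\rho$ times powers of $X_1X_2$. By (b), all constituents of $r_{\overline P}\,\pi$ are isomorphic to $\sigma(z)$. Since $\bar j=j$ we may replace $z$ by $s(z)$, and for one of the two choices (c) shows that $\pi$ is semisimple. This is a contradiction, so the zeros of $j$ are simple.

*Points with $\delta(z)=0$.* In $I_z$ we have $1\cdot b=b(z)\,1$ and
$$T\cdot b=b(z)\,T+\bigl(y(b-\bar b)\bigr)(z)\,1 .$$
If $(\delta y)(z)\ne0$, the only eigenline of $B$ is spanned by the generator $1$, so $I_z$ is irreducible. If $(\delta y)(z)=0$, then $B$ acts by scalars and an eigenline of $T$ is a submodule. So $\delta y$ and $p$ vanish at the same fixed points.

Where they do not vanish, (3) shows that $j$ has a pole of order two along $\delta=0$, as does $r\bar r$. Where they vanish, we are in case (B) with $z=\pm1$. Then $r\bar r$ is regular and non-zero at $z$, and $y$ and $j$ are regular at $z$. The submodules of $I_z$ are the subspaces stable under $J$, which acts as a non-zero operator with square $j(z)$. But $I_z$ is semisimple, because $\sigma(z)$ is unitary. Hence $j(z)\ne0$.

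*Normalization.* We have shown that $j=v\,r\bar r$ with $v=\bar v\in B^\times$. So $v=c^2(X_1X_2)^l$ in case (A) and $v=c^2$ in case (B), for a constant $c$. Multiplying the second relation in (3) by $\delta\bar\delta$, we get $(\delta y)^2=vp^2$ on the locus $\delta=0$. This locus is irreducible in case (A), and equals $\{\pm1\}$ in case (B). We can therefore choose $u$ among $\pm cX_1^l$, respectively among $\pm c$ and $\pm cX_1$, so that $\delta y=-up$ on it.

Then $u\bar u=v$ and $y+ur\in B$. The element $R=(ur)^{-1}J$ satisfies $R^2=1$, and
$$u^{-1}T=r(R-1)+u^{-1}(y+ur).\qquad ∎$$

**2.6** Let $\mathcal H_n(Q)$ be the subalgebra of $\mathbb C(X_1,\dots,X_n)\rtimes\mathfrak S_n$ generated by the Laurent polynomials and the elements $r_s(s-1)$, for $s=(i,i+1)$. Define $\mathcal H_n(Q;q_+,q_-)$ in the same way for the group of signed permutations, adding the generator attached to the sign change at $n$. For $n=0$ both algebras are $\mathbb C$. These are the (extended) affine Hecke algebras of [H, 1.8], but we need only their definition.

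**Theorem.** *The algebra $A$ is isomorphic to a tensor product over the runs. A run of length $n_\rho$ contributes $\mathcal H_{n_\rho}(Q_\rho)$ if $\rho$ is not self-dual, and $\mathcal H_{n_\rho}\bigl(Q_\rho;Q_\rho^{|\xi_{\rho_+}|},Q_\rho^{|\xi_{\rho_-}|}\bigr)$ if it is.*

*Proof. Rank one elements.* For each $s\in S$ we construct $T_s\in A$ and $R_s\in A_K^s$ such that
$$R_s^2=1,\qquad T_s\equiv r_s(R_s-1)\bmod B,\qquad T_s\text{ has leading term }(g_s,u_s\gamma_s)\text{ with }u_s\in B^\times .$$
For a transposition, tensor the elements of **2.5** (A) with the identity on the other factors and induce to $G$. We use the same elements for all the transpositions of a run.

For the sign change at $i$, let $P'$ be obtained from $P$ by moving $V_i$ to the end of the flag. The walls crossed are those of the $e_i-e_j$ with $j>i$, and their reflections are not in $W$. So **2.3** (i) gives a $B$-linear isomorphism $\Phi:\Pi_P\to\Pi_{P'}$. From **2.5** (B) we obtain by induction an endomorphism $T'$ of $\Pi_{P'}$. Put $T_s=\Phi^{-1}T'\Phi$, and transport $R$ in the same way.

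The roots which change sign in the three successive steps are $\pm(e_i-e_j)$, then $\pm e_i$, then $\pm(e_i+e_j)$, with $j>i$. They are distinct, so **2.2** (ii) gives the leading term of $T_s$.

*Generation.* Along a reduced word $w=s_1\cdots s_l$ in $(W,S)$, no root changes sign twice. This is standard for the roots of $W$. The roots $e_i$ and $e_i+e_j$ within a non-self-dual run never change sign. If $i<j$ lie in different runs, then $e_i\pm e_j$ changes sign exactly when $e_i$ does.

By **2.2** (ii), the product $T_{s_1}\cdots T_{s_l}$ has a lift of $w$ as leading term. By **2.2** (i), the algebra $A$ is generated by $B$ and the $T_s$.

*Braid relations.* Let $s\ne t$ in $S$, let $m$ be the order of $st$, and let $w=sts\cdots=tst\cdots$, with $m$ factors on each side. The chosen lifts satisfy this relation. So $T_sT_t\cdots$ and $T_tT_s\cdots$ have leading terms $(g,u\gamma)$ and $(g,u'\gamma)$, with the same $g$ and $\gamma$ and with $u,u'\in B^\times$.

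Evaluate at the $W$-fixed point $\mathbf 1=(1,\dots,1)$. We find
$$u(\mathbf 1)=u_s(\mathbf 1)u_t(\mathbf 1)\cdots,\qquad u'(\mathbf 1)=u_t(\mathbf 1)u_s(\mathbf 1)\cdots .$$
These products agree. This is clear for $m$ even, and for $m=3$ the units $u_s$ and $u_t$ come from the same rank one operator. Allowing for the measures, **2.2** (i) gives $c=c_0X^\lambda$ with $c_0>0$ such that
$$T_sT_t\cdots-c\,T_tT_s\cdots$$
has no component in $A_K^w$.

The components of the two products in $A_K^w$ are $r_wR_sR_t\cdots$ and $r_wR_tR_s\cdots$. The coefficient $r_w=r_s\cdot s(r_t)\cdots$ is the same for both words, since it has one factor for each positive root of $\langle s,t\rangle$. Hence $(R_sR_t)^m=c$.

Conjugation by $R_s$ or by $R_t$ inverts $R_sR_t$. So $s(c)=t(c)=c^{-1}$. This gives $c_0=1$ and $s\lambda=t\lambda=-\lambda$. As $\alpha_s$ and $\alpha_t$ are not proportional, $\lambda=0$. Thus $(R_sR_t)^m=1$.

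*Conclusion.* The $R_s$ define a homomorphism $W\to A_K^\times$, and by **2.4** it identifies $A_K$ with $K\rtimes W$. Under this identification, $A$ is the subalgebra generated by $B$ and the $r_s(s-1)$. The tensor product of the crossed products attached to the runs embeds in $K\rtimes W$, and it contains $A$ as the stated tensor product. ∎

---

**3.** We return to the setting of section **1** and fix $\varphi_0$.

**3.1** Let $\rho\in\mathcal B$ with $m=m_\rho(\varphi_0)>0$. Let $E_\rho$ be the unramified extension of $E$ of degree $t_\rho$; its residue field has $Q_\rho$ elements. Define a group $H_\rho$ by the following table.

| Condition on $\rho$ | $H_\rho$ |
|---|---|
| not self-dual | $\mathrm{GL}_m(E_\rho)$ |
| neither $\rho_+$ nor $\rho_-$ of type $G$ | split $\mathrm{SO}_{m+1}(E_\rho)$ |
| both of type $G$, $m$ odd | $\mathrm{Sp}_{m-1}(E_\rho)$ |
| both of type $G$, $m$ even | split $\mathrm O_m(E_\rho)$ |
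| exactly one of type $G$ | unramified quasi-split $\mathrm U_m$, with field of scalars $E_\rho$ |

In the second line $m$ is even, because a self-dual representation not of type $G$ has even multiplicity in $\varphi_0$.

For the last line, recall that the non-trivial unramified quadratic character $\eta$ of $E^\times$ has sign $-$ if $E/F$ is an unramified quadratic extension, and sign $+$ otherwise [GGP, 3.4]. If $t_\rho$ is odd, then $\rho_-=\rho\eta$. So $\rho_+$ and $\rho_-$ can have different signs only if the residue degree of $E_\rho/F$ is even. In that case $E_\rho$ is an unramified quadratic extension of a field containing $F$, as required.

**3.2 Theorem.** *There is an equivalence of categories*
$$\mathcal R^{\varphi_0}(G)_f\ \simeq\ \bigotimes_{\rho\in\mathcal B,\ m_\rho(\varphi_0)>0}\mathcal R^1(H_\rho)_f ,$$
*where the right side is Deligne's tensor product. It identifies $\mathcal R^{\varphi_0,\pm}(G)_f$ with the direct sum of the categories $\bigotimes_\rho\mathcal R^{1,e_\rho}(H_\rho)_f$ over the families of signs with $\prod_\rho e_\rho=\pm1$.*

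*Proof.* If $\rho$ is not self-dual, put $\mathcal A_\rho=\mathcal H_m(Q_\rho)$. If $\rho$ is self-dual, let $\Lambda_\rho$ be the finite set of solutions $(n,\xi_+,\xi_-)$ of
$$m=2n+\lfloor\xi_+^2\rfloor+\lfloor\xi_-^2\rfloor,\qquad n\ge0 ,$$
where $\xi_\pm\in\mathbb Z$ if $\rho_\pm$ is of type $G$ and $\xi_\pm\in\{\frac12,\frac32,\dots\}$ otherwise. Put
$$\mathcal A_\rho=\prod_{\Lambda_\rho}\mathcal H_n\bigl(Q_\rho;Q_\rho^{|\xi_+|},Q_\rho^{|\xi_-|}\bigr).$$

The equations (1) are independent of each other, so the components of $\mathcal R^{\varphi_0}(G)$ are indexed by $\prod_\rho\Lambda_\rho$. By **2.6**, and because tensor products distribute over finite products of algebras, $\mathcal R^{\varphi_0}(G)$ is equivalent to the category of right modules over $\bigotimes_\rho\mathcal A_\rho$.

Now apply the same computation to $\mathcal R^1(H_\rho)$. Only the class of unramified characters of $E_\rho^\times$ occurs. Its multiplicity is $m$ and its parameter $Q$ is $Q_\rho$. Of its two self-dual members, none is of type $H_\rho$ for $\mathrm{SO}$, both are for $\mathrm{Sp}$ and $\mathrm O$, and exactly one is for the unramified unitary group. This matches the types of $\rho_\pm$. So we obtain the same set $\Lambda_\rho$ and the same algebras: $\mathcal R^1(H_\rho)$ is equivalent to the category of right $\mathcal A_\rho$-modules. This also holds for $H_\rho=\mathrm{GL}_m(E_\rho)$, by **2.6**.

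The algebras $\mathcal A_\rho$ and $\bigotimes_\rho\mathcal A_\rho$ are noetherian by **2.4**. For such algebras, the category of finitely generated modules over the tensor product is Deligne's tensor product of the categories of finitely generated modules [D, 5.3]. This gives the equivalence.

Finally, the sign of a component of $\mathcal R^{\varphi_0}(G)$ is $e(\xi)=\prod_\rho e(\xi_{\rho_+})e(\xi_{\rho_-})$. Each factor $e(\xi_{\rho_+})e(\xi_{\rho_-})$ is the sign of the corresponding component of $\mathcal R^1(H_\rho)$. ∎

**3.3** *Remarks.* (i) Theorem **3.2** is [H, 3.5 and C.9], and the case of a single $\rho$ is [H, 3.4]. We have made three conventions explicit, because the statement in the arXiv version of [H] holds only when read with them.

* A symplectic group is counted four times, as it is in the sum over $(S,\epsilon)$ in [H, 1.9]. To see that this is necessary, take $G=\mathrm{SO}_3$ and $\varphi_0=\rho$ irreducible with $t_\rho=1$. Then $\mathcal R^{\varphi_0}(G)$ has four simple objects, while $H_\rho=\mathrm{Sp}_0$.
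* The signs multiply. For $G=\mathrm{SO}_5$ and two inertially distinct such $\rho$, the category $\mathcal R^{\varphi_0,+}(G)$ has eight simple objects, while $\mathcal R^{1,+}\otimes\mathcal R^{1,+}$ has four.
* For a unitary factor, $E_\rho$ is the field of scalars and not the base field. This is forced by the parameter $Q_\rho$.

(ii) The equivalence preserves temperedness and square-integrability, which [H] deduces from [H3]. Here is a direct argument. By (b) and (c), a representation $\pi$ of finite length is tempered if and only if, for every $P'$ and every weight $z$ of $B$ on $\mathrm{Hom}_G(\Pi_{P'},\pi)$, the linear form
$$\sum_i(\dim V_i)\,\log_{Q_{\rho_i}}|z_i|\ e_i$$
is non-negative on the chamber of $P'$. After conjugating by $W$, this chamber lies in the $W$-chamber containing that of $P$. Then $\Pi_{P'}$ and $\Pi_P$ give the same weights, by **2.3** (i). The condition is therefore that $\sum_i\log|z_i|\,e_i$ be non-negative on this $W$-chamber, for every weight $z$ on $\mathrm{Hom}_G(\Pi_P,\pi)$. It is the same condition on both sides of **3.2**. For square-integrability, one asks for strict positivity on the closed chamber minus the origin.

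---

**Annex: The full orthogonal group**

**A.1** Let $G=\mathrm O(V)$, and let a superscript $\circ$ denote intersection with $\mathrm{SO}(V)$. A representation is called cuspidal if its Jacquet modules vanish for all non-trivial isotropic flags. The orthogonal group of a hyperbolic plane has no non-zero cuspidal representation. So $\mathrm{SO}(V_0)$ has compact centre, and $\tau$ is projective.

The geometric lemma [BZ, 5.2] is stated for totally disconnected groups and applies to $G$; the even case is written out in [B]. For (b), there are two cases.

* If $V_0=0$, then $P\subset G^\circ$ and $i_P^G=\mathrm{Ind}_{G^\circ}^G\,i_P^{G^\circ}$. So (b) follows from the statement for $G^\circ$.
* If $V_0\ne0$, then $\Pi_P|_{G^\circ}=i_{P^\circ}^{G^\circ}(\Sigma|_{M^\circ})$. So (b) follows from the statement for $G^\circ$ by taking invariants under $G/G^\circ=M/M^\circ$.

The properties in (c), as well as finite generation, can be tested on $G^\circ$.

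**A.2** If $\dim V$ is odd, then $\mathrm O(V)=\mathrm{SO}(V)\times\{\pm1\}$. Extend $\tau$ from $\mathrm{SO}(V_0)$ to $\mathrm O(V_0)$ in either way. Then $-1$ acts on $\Pi_P$ by a scalar, and $\Pi_P$ restricts to the corresponding representation of $\mathrm{SO}(V)$. So the endomorphism algebras and the reducibility points are the same for the two groups, and section **2** applies to $\mathrm{SO}(V)$.
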